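\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}
\def\r{\rho}\def\s{\sigma}\def\lg{\langle}\def\rg{\rangle}\def\mz{{\mathbb Z}}
\def\demo{\noindent{\bf Proof.}\hskip10pt}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{Regular $3$-polytopes of order $2^n$ with large valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $2\le s\le k-1$ and $n\ge 2k$, we classify the regular $3$-polytopes of order $2^n$ and Schl\"afli type $\{2^s,2^{n-k}\}$. Apart from two tight polytopes for each $k\ge4$, they are in explicit bijection with a finite set that does not depend on $n$. The bound $n\ge 2k$ is best possible for every $k\ge5$. This extends the classification of Hou, Feng and Leemans, which covers $s=2$ and $k\le5$. We list the twelve polytopes of type $\{4,2^{n-6}\}$, and show that for fixed $s$ the number of polytopes is $2^{\Theta(k^2)}$.

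\bigskip
\noindent{\bf Keywords:} Regular polytope, $2$-group, string C-group.
\end{abstract}

\section{Introduction}

Abstract regular polytopes can be studied through their automorphism groups, the string C-groups. This paper concerns the regular case, in rank $3$, of a problem of Schulte and Weiss~\cite{SW}.

\begin{prob}
Which groups of order $2^n$ occur as automorphism groups of regular or chiral polytopes?
\end{prob}

Conder~\cite{Con} proved that a regular polytope of type $\{2^s,2^t\}$ and order $2^n$ has $s+t\le n-1$. Hou, Feng and Leemans realized all such types with $s,t\geq2$ for $n\ge10$, first in rank $3$~\cite{HFL} and then in every rank~\cite{HFL2}. Further constructions appear in~\cite{CFHS}, and Hou and Schulte~\cite{HS} showed that the non-degenerate polytopes of $2$-power order and given rank cover a common one.

Less is known about classification. Cunningham and Pellicer~\cite{CP} determined the tight polyhedra, which here means $s+t=n-1$; see also Loyola~\cite{Loy}. Order $1024$ is treated in~\cite{GLD}, some extreme types of regular maps of order $2^n$ in~\cite{HFK}, and polyhedra whose number of vertices is a prime or twice a prime in~\cite{CM}. The result closest to ours is \cite[Theorem 1.3]{HFL}: for $n\ge10$ and $k=3,4,5$, there are exactly $2,2,4$ string C-groups of order $2^n$ and type $\{4,2^{n-k}\}$, respectively. We extend it to every $k$ and every face size.

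To state the result, define a {\em seed} to be a triple $S=(F,(x_i)_{i\in\mz},z)$, where $F$ is a finite $2$-group generated by the involutions $x_i$, $z\in Z(F)$, and
\begin{itemize}
\item[(S1)] the {\em shift} $x_i\mapsto x_{i+1}$ is an automorphism of $F$ of $2$-power order that fixes $z$;
\item[(S2)] the {\em reflection} $x_i\mapsto x_{-i}$ is an automorphism of $F$ that inverts $z$;
\item[(S3)] $x_0\ne x_1$ and $\lg x_0,x_1\rg\cap\lg z\rg=1$.
\end{itemize}
Isomorphisms of seeds preserve each $x_i$ and $z$. The seed has {\em type} $(s,k)$ if $|\lg x_0,x_1\rg|=2^s$ and $|F:\lg z\rg|=2^{k-1}$. Let $r$ be the order of the shift and $c$ the order of $z$. If $rc$ divides $q=2^{n-k}$, let the dihedral group $D=\lg\r_1,\r_2\rg$ of order $2q$ act on $F$ by $x_i^{\r_1}=x_{-1-i}$ and $x_i^{\r_2}=x_{-i}$, and put
$$\Gamma(S,n)=(F\rtimes D)/\lg z^{-1}(\r_1\r_2)^{q/c}\rg,\qquad \r_0=x_0 .$$
We also need the following groups, where $\s=\r_1\r_2$, $k\ge4$ and $u\in\{-1,2^{k-2}-1\}$:
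$$H_u=\lg\r_0,\r_1,\r_2\mid\r_0^2,\r_1^2,\r_2^2,(\r_0\r_1)^{2^{k-1}},\s^{2^k},(\r_0\r_2)^2,\r_0\s^2\r_0\s^{-2u}\rg .$$

\begin{theorem}\label{main}
Let $2\le s\le k-1$ and $n\ge2k$.
\begin{enumerate}
\item[(1)] Every seed $S$ of type $(s,k)$ satisfies $rc\le2^k$, so $\Gamma(S,n)$ is defined. It is a string C-group of order $2^n$ and type $\{2^s,2^{n-k}\}$, and it determines $S$ up to isomorphism.
\item[(2)] There are no other string C-groups of this order and type, unless $k\ge4$ and $(n,s)=(2k,k-1)$. In that case there are exactly two others, the groups $H_u$.
\item[(3)] For every $k\ge5$, some string C-group of order $2^{2k-1}$ and type $\{4,2^{k-1}\}$ is not of the form $\Gamma(S,2k-1)$.
\end{enumerate}
\end{theorem}

The groups $H_u$ are tight, so they are covered by~\cite{CP}. For $k=5$, the bound $n\ge2k$ is the bound $n\ge10$ of~\cite{HFL}. We do not classify the polytopes with $n<2k$.

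Let $N(s,k)$ be the number of isomorphism classes of seeds of type $(s,k)$. Put $\alpha=[\r_0,\s^4]$ and $\beta=[\r_0,\s^2]^2$. For $(\gamma,\delta)\in\{(\alpha,\beta),(\beta,\alpha),(\alpha\beta,\alpha)\}$ and $\epsilon,\eta\in\{0,1\}$, define
\begin{align*}
G(\gamma,\epsilon,\eta)=\lg\r_0,\r_1,\r_2\mid{}&\r_0^2,\r_1^2,\r_2^2,(\r_0\r_1)^4,\s^{2^{n-6}},(\r_0\r_2)^2,\\
&\beta^2,[\alpha,\r_0],[\alpha^\s,\r_0],[\alpha,\s^2],\ \gamma\s^{\epsilon2^{n-7}},[\delta,\s]\s^{\eta2^{n-7}}\rg.
\end{align*}

\begin{theorem}\label{count}
\begin{enumerate}
\item[(1)] For $k=3,4,5,6$ we have $N(2,k)=2,2,4,12$, respectively. For $n\ge12$, the string C-groups of order $2^n$ and type $\{4,2^{n-6}\}$ are the twelve groups $G(\gamma,\epsilon,\eta)$.
\item[(2)] If $s\ge2$ and $k\ge s+10$, then $\frac1{100}(k-s)(k-s-10)\le\log_2N(s,k)\le3k(2k+1)$.
\end{enumerate}
\end{theorem}

The induction in~\cite{HFL} keeps $k$ fixed and starts from a computer calculation. Ours reduces $k$ by factoring out normal elementary abelian subgroups of order $4$ or $8$, and uses no computer.

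\section{Background results}

\subsection{String C-groups}

A {\em string C-group} of rank $3$ is a group generated by distinct involutions $\r_0,\r_1,\r_2$ with $(\r_0\r_2)^2=1$ and $\lg\r_0,\r_1\rg\cap\lg\r_1,\r_2\rg=\lg\r_1\rg$; see~\cite[Section 2E]{ARP}. These involutions form a minimal generating set, and isomorphisms are required to preserve them. The {\em type} is $\{o(\r_0\r_1),o(\r_1\r_2)\}$, where $o(g)$ denotes the order of $g$.

\subsection{Group theory}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The Frattini subgroup of $P$ is $\Phi(P)$. For an abelian $2$-group $P$, $\Omega_i(P)$ is the subgroup of elements of order at most $2^i$. The next result is a relative form of a theorem of Alperin~\cite{Alp}. We include a proof.

\begin{prop}\label{alperin}
Let $N$ be a normal subgroup of a finite $2$-group $G$. Let $W$ be maximal among the abelian subgroups of $N$ of exponent at most $4$ that are normal in $G$. Then $W$ contains every element of $C_N(W)$ of order at most $4$.
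\end{prop}

\demo Otherwise the set $\mathcal S$ of involutions $\xi W$ of $C_N(W)/W$ with $\xi^4=1$ is non-empty. Let $\xi W,\eta W\in\mathcal S$ be distinct, and let $\pi=\xi\eta$ have order $2^t$ modulo $W$. Since $\pi^\xi=\pi^{-1}\xi^2\eta^2$, the element $\xi$ inverts $\pi^2$. So it both inverts and centralizes $\pi^{2^t}$, and hence $\pi^{2^{t-1}}W\in\mathcal S$.

Choose $\xi W\in\mathcal S$ in the smallest possible term of the upper central series of $G/W$. If it had a conjugate $\eta W\ne\xi W$, then $\xi\eta W$ would lie in the preceding term, and so would an element of $\mathcal S$. Thus $W\lg\xi\rg\unlhd G$, contrary to maximality.\qed

\subsection{Symmetric pairs}

We shall work in the subgroup generated by the rotations about two adjacent vertices, as is usual for bipartite regular maps (see, for example,~\cite{JNS}). A {\em symmetric pair} is a non-trivial finite $2$-group $M=\lg a,b\rg$ with an automorphism $\r_0$ interchanging $a$ and $b$, and an automorphism $\r_2$ inverting both. Put $G=M\rtimes\lg\r_0,\r_2\rg$, where the second factor is taken to be a four-group. A subgroup of $M$ is {\em invariant} if it is normal in $G$. Write
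$$A=\lg a\rg,\qquad q=|A|,\qquad w=|M:A|,\qquad y=a^{-1}b .$$
Let $Y$ be the normal closure of $y$ in $M$, let $c=|A\cap Y|$, and let $r$ be the least positive integer with $a^r=b^r$. Note that $\r_0$ inverts $y$. The pair is {\em polytopal} if $\lg y\rg\cap A=1$.

\begin{lem}\label{pairs}
Let $s,n-k\ge2$. Setting $a=\r_1\r_2$ and $b=a^{\r_0}$ gives a bijection between string C-groups of order $2^n$ and type $\{2^s,2^{n-k}\}$, and polytopal pairs with $q=2^{n-k}$, $w=2^{k-2}$ and $o(y)=2^{s-1}$. If $F$ is the normal closure of $\r_0$, then $F\cap\lg\r_1,\r_2\rg=A\cap Y$, and $a$ induces an automorphism of order $r$ on $F$.
\end{lem}

\demo In such a string C-group $G$, the subgroup $M=\lg a,b\rg$ is normal and $G=M\lg\r_0,\r_2\rg$. The Burnside Basis Theorem gives $|G:\Phi(G)|=8$, and $M\le A\Phi(G)$, so $|G:M|=4$. Conversely, a pair gives involutions $\r_0$, $\r_1=a\r_2$ and $\r_2$ generating $G$. In both cases $y^{\r_2}=(\r_1\r_0)^2$ and
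$$\lg\r_0,\r_1\rg\cap\lg\r_1,\r_2\rg=(\lg y\rg\cap A)^{\r_2}\lg\r_1\rg .$$
This proves the first assertion. The rest follows from $F=Y\lg\r_0\rg=\lg\r_0^{a^i}\mid i\in\mz\rg$.\qed

\section{Proof of Theorem~\ref{main}}

The main task is to bound $rc$. Let $M$ be a symmetric pair. The subgroup $K=A\cap\lg b\rg$ is invariant and central in $M$. Write $m=|K|$ and $|A:K|=2^j$. Then $\r_0$ acts on $K$ as a power map with exponent $u$, where $u^2\equiv1\pmod m$. If $m\ge4$, we fix $\zeta\in K$ of order $4$.

Put $a_i=a^{2^i}$ and $b_i=b^{2^i}$, and let $P_i$ be the normal closure of $a_i$ in $G$. Thus $P_0=M$. Define $f_i$ by $|AP_i:AP_{i+1}|=2^{f_i}$, so that $w=2^{f_0+f_1+\cdots}$.

We have $P_{i+1}\le\Phi(P_i)$, so $a_i\notin P_{i+1}$ if $a_i\ne1$. Hence $A\cap P_i=\lg a_i\rg$, and $|P_i:P_{i+1}|=2^{f_i+1}$ whenever $a_i\neq1$. It follows that $f_i=0$ if and only if $P_i=\lg a_i\rg$, that is, if and only if $i\ge j$. In particular
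\begin{equation}\label{e1}
w\ge2^j\qquad\mbox{and}\qquad m\ge q/w .
\end{equation}
If $j\geq1$, then $M/P_1$ is dihedral, and $y$ has order $2^{f_0}$ modulo $P_1$. We shall also use the identity
\begin{equation}\label{e2}
y^a=dy^{-1},\qquad\mbox{where } d=a^{-2}b^2 .
\end{equation}

\begin{lem}\label{abelian}
If $i\ge1$ and $f_i=1$, then $P_i=\lg a_i,b_i\rg$ is abelian of rank $2$ and is centralized by $P_1$. Moreover $\Phi(P_i)=P_{i+1}$, and $[b_i,a]\in\Phi(P_i)$.
\end{lem}

\demo Write $P=P_i$, $g=a_i$, $h=b_i$ and $\theta=[h,a]$. The group $P/P_{i+1}$ has order $4$ and is generated by the conjugates of an involution. So it is a four-group, $P_{i+1}=\Phi(P)$, and $G$ induces on it a group of order $2$ that moves $g$. Since $a$ fixes $g$, it acts trivially, and so does its conjugate $b$. Hence $P=\lg g,h\rg$ and $\theta\in\Phi(P)$.

Suppose first that $|P'|\le2$. Then $\Phi(P)=\lg g^2,h^2\rg P'$ is central in $P$ and is inverted by $\r_2$. Applying $\r_2$ to $h^a=h\theta$ gives $h^{a^{-1}}=h\theta$. Thus $a^2$ centralizes $h$, and therefore $P$. It follows that $P_1$ centralizes $P$, and that $P$ is abelian. If $|P'|>2$, we get a contradiction by applying this argument modulo an invariant subgroup of index $2$ in $P'$.\qed

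\begin{lem}\label{eight}
If $m\ge4$, $f_1\ge2$ and $f_{j-1}=1$, then $M$ has an invariant elementary abelian subgroup of order $8$ containing $\zeta^2$.
\end{lem}

\demo Choose $e\ge2$ with $f_{e-1}\ge2$ and $f_e=1$. Put $Q=P_{e-1}$, $P=P_e$ and $h=b_{e-1}$. By Lemma~\ref{abelian}, $P$ is central in $Q$ and has rank $2$. Take $W\ge\Omega_2(P)$ as in Proposition~\ref{alperin}, with $N=Q$. If $W$ has rank at least $3$, then $\Omega_1(W)$ contains the required subgroup. So suppose that $W=\lg\zeta\rg\times\lg\omega\rg$, in which case $\Omega_1(W)\le P$.

An element of $M$ fixes $\zeta$ and sends $\omega$ to $\omega^{\pm1}\zeta^i$ for some $i$. Its square either centralizes $W$ or, if $o(\omega)=4$, may send $\omega$ to $\omega\zeta^2$. As $h$ is a square in $M$, it follows that $[h,a]$ centralizes $W$, and that $h$ inverts no element of order $4$ in $W$.

By Lemma~\ref{abelian}, $[h^2,a]=\varphi^2$ for some $\varphi\in P$. Put $\pi=[h,a]\varphi^{-1}\in C_Q(W)$. Then $(h\pi)^2=(h^a\varphi^{-1})^2=h^2$, so $h$ inverts $\pi$. By Proposition~\ref{alperin}, the elements of $\lg\pi\rg$ of order at most $4$ lie in $W$. Hence $\pi\in\Omega_1(W)\le P$, and so $[h,a]\in P$. Thus $b_{e-1}$ is central in $M$ modulo $P$, and so is $a_{e-1}$. This gives $|Q:P|\le4$, contrary to $f_{e-1}\ge2$.\qed

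\begin{lem}\label{quot}
Let $M$ be polytopal with $m\ge8$, and let $E$ be an invariant elementary abelian subgroup of order $2^{\lambda+1}$ containing $\zeta^2$. Then $M/E$ is a polytopal pair, and its parameters, marked by bars, satisfy
$$\bar q=q/2,\qquad\bar w=w/2^\lambda,\qquad c\le2\bar c,\qquad\bar u\equiv u\pmod4,\qquad\sum_{i\ge\bar\jmath}f_i\le\lambda .$$
If $M$ is not cyclic, such a subgroup exists with $\lambda=1$.
\end{lem}

\demo The first three relations follow from $A\cap E=\lg\zeta^2\rg$. The fourth holds because the image of $K$ has order at least $4$, and the last because $P_{\bar\jmath}\le AE$. If $M/E$ were not polytopal, some power of $y$ would lie in $\zeta E$. Its square would be $\zeta^2$, which is impossible.

Finally, take $W\ni\zeta$ as in Proposition~\ref{alperin}, with $N=M$. If $W=\lg\zeta\rg$, then $W$ contains all elements of $M$ of order at most $4$, so $M$ is cyclic. Otherwise $\Omega_1(W)$ contains an invariant four-group containing $\zeta^2$.\qed

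\begin{lem}\label{base}
Let $M$ be polytopal, with $m\ge4$, $f_1\le1$ and $u\in\{1,1+m/2\}$.
\begin{enumerate}
\item[(1)] If $j\le1$ or $u\equiv1\pmod4$, then $2^jc\le2w$.
\item[(2)] If $u=1+m/2$, then $j\le f_0+1$.
\end{enumerate}
\end{lem}

\demo If $j=0$, then $y=1$ and $c=w=1$. If $j=1$, then $y^w\in K$, so $y^w=1$. Also $d\in\lg\zeta^2\rg$, and $Y=\lg y,d\rg$ by~(\ref{e2}). Thus $wc=|Y|\le2w$ and $2c\le4\le2w$.

Now let $j\ge2$, so that $f_1=1$. Put $\kappa=2^{j-1}$ and $\nu=2^{f_0}$. By Lemma~\ref{abelian}, $P=P_1$ is abelian. We write it additively, with automorphisms on the right. It is generated by $g=a^2$ and $h=b^2$, and $d=h-g$. We have $w=\kappa\nu$, so for (1) we must show that $c\le\nu$.

If $u=1$, then $\kappa d=0$, and we put $d'=d$. Otherwise $\kappa d=\zeta^2$, and we put $d'=d+(m/2)g$. In both cases $P=\lg g\rg\oplus\lg d'\rg$, with $o(g)=\kappa m$ and $o(d')=\kappa$. So
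$$L=\{\xi\in P\mid\kappa\xi=0\}=\lg mg\rg\oplus\lg d'\rg\cong\mz_\kappa^2,\qquad L_0=L\cap2P=\lg mg,2d'\rg .$$
Write $\theta=[h,a]=\gamma g+\delta d$ with $\gamma,\delta$ even. Since $\kappa h\in K$, we have $\kappa\theta=0$, and so $m\mid\gamma$. Put $\theta'=\theta\r_0=\gamma g+(\gamma-\delta)d$. The elements $\theta$, $\theta'$ and $2d$ lie in $L_0$.

\medskip
\noindent{\bf Claim:} Let $\Sigma=1+y+\cdots+y^{\nu-1}$. If $\xi\in L$ and $\xi\Sigma=0$, then $\nu\xi=0$.

The element $y$ acts on $P$ as $ab$ does. From $ga=g$, $da=d+\theta$, $gb=g+\theta'$ and $db=d-\theta'$ we get
$$g(y-1)=\theta',\qquad d(y-1)=(2\delta-\gamma)d+(\gamma-\delta)\theta'\in2L_0 .$$
Hence $(mg)(y-1)\in4L$ and $d'(y-1)\in2L_0$. In the basis $mg,d'$ of $L$, therefore, $y$ is given by an integer matrix $T=I+2U$, with $U$ strictly triangular modulo $2$. As $T^2\equiv I\pmod4$, each factor of $\Sigma=(I+T)(I+T^2)\cdots(I+T^{\nu/2})$ is twice a matrix of odd determinant. The claim follows.

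\medskip
The normal closure of $d$ is $\lg d,\gamma g\rg$, and $Y=\lg y\rg\lg d,\gamma g\rg$ by~(\ref{e2}). Write $\xi=y^\nu=ig+i'd$. Since $\r_0$ inverts $\xi$, we have $i(g+h)=0$. Thus $ig\in K$ and $(1+u)ig=0$. If $u\equiv1\pmod4$, this gives $ig\in\lg\zeta^2\rg$. As $a\notin Y$, we conclude in that case that
\begin{equation}\label{e3}
A\cap Y\le\lg\gamma g,\zeta^2\rg .
\end{equation}

\noindent{\bf Case 1:} $u=1$. As $y^\nu$ centralizes $P$, we have $\theta'\Sigma=g(y^\nu-1)=0$. By the claim, $\nu\theta'=0$. Since $P=\lg g\rg\oplus\lg d\rg$, it follows that $\nu\gamma g=0$, and~(\ref{e3}) gives $c\le\nu$.

\medskip
\noindent{\bf Case 2:} $u=1+m/2$. Here $d$ has order $2\kappa$, and $\zeta^2$ is the involution of $\lg d\rg$. We have $ig\in\lg\zeta\rg$, also when $m=4$, so $2\xi\in\lg d\rg$. Since $M$ is polytopal, $2\xi=0$. Raising~(\ref{e2}) to the power $\nu$ gives $\xi a+\xi=d\Sigma$, and hence $(2d)\Sigma=0$. By the claim, $\kappa\le\nu$, which is (2). If $u\equiv1\pmod4$, then~(\ref{e3}) and $\kappa\gamma g=0$ give $c\le\kappa\le\nu$.\qed

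In the next two lemmas $m\ge4$, by~(\ref{e1}).

\begin{lem}\label{plus}
If $M$ is polytopal, $q\ge4w$ and $u\equiv1\pmod4$, then $2^jc\le2w$ and $rc\le4w$.
\end{lem}

\demo We have $u\in\{1,1+m/2\}$, so $r\le2^{j+1}$. It suffices to prove the first inequality, and we use induction on $w$. By Lemma~\ref{base} we may assume that $f_1\ge2$. Then $w\ge2^{j+1}$ and $m\ge8$. We choose $E$ as in Lemma~\ref{quot}, with $\lambda\ge1$ and $\bar\jmath\ge j-\lambda+1$, as follows.

If $f_{j-1}\ge2$, take $\lambda=1$. The last relation of Lemma~\ref{quot} gives $\bar\jmath\ge j$.

If $f_{j-1}=1$, then $j\ge3$, and Lemma~\ref{eight} provides $E$ with $\lambda=2$. Suppose that $\bar\jmath\le j-2$. Then $f_{j-2}=1$ by Lemma~\ref{quot}, so $P_{j-2}$ is abelian and $P_{j-2}/K\cong\mz_4^2$. But the image of $P_{j-2}$ in $M/E$ is cyclic, which is impossible because $E$ has exponent $2$. Thus $\bar\jmath\ge j-1$.

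The pair $M/E$ satisfies the hypotheses of the lemma. Hence
$2^jc\le2^{\lambda}\cdot2^{\bar\jmath}\bar c\le2^{\lambda+1}\bar w=2w$.\qed

\begin{lem}\label{minus}
If $M$ is polytopal, $q\ge4w$ and $u\equiv3\pmod4$, then $q=4w$ and $j=1$.
\end{lem}

\demo A cyclic polytopal pair has $a=b$ and $u=1$, so $M$ is not cyclic and $j\ge1$. We use induction on $w$. If $m=4$, then~(\ref{e1}) gives $q=4w$ and $w=2^j$. Thus $f_0=1$ and $f_1\le1$, and $j\le2$ by Lemma~\ref{base}(2). If $m\ge8$, apply the induction hypothesis to $M/E$, with $\lambda=1$. This gives $q=4w$ and $\sum_{i\ge1}f_i\le1$. In both cases it remains to exclude $j=2$ with $f_1=1$.

In that situation, put $\nu=2^{f_0}\geq2$, so that $w=2\nu$ and $q=8\nu$. The group $P=P_1$ is abelian with $\Phi(P)=K$. So $\theta=[b^2,a]$ lies in $K$, and $\theta^2=[b^4,a]=1$. Hence $d^a=d^b=d\theta$, and $y$ centralizes $d$. By~(\ref{e2}),
$$\tau=[a,b]=(y^a)^{-1}y=y^2d^{-1}.$$
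The element $\tau^{\nu/2}$ lies in $P$ and is centralized by $ab=a^2y$. Since $\tau^{\r_2}=\tau^{(ab)^{-1}}$, it is fixed by $\r_2$. But $\r_2$ inverts $P$, so $\tau^\nu=1$. Also $y^{2\nu}\in K$, so $y^{2\nu}=1$. Thus $d^\nu=1$. However, $d^2=a^{4(u-1)}$ has order $q/8=\nu$, a contradiction.\qed

\noindent{\bf Proof of Theorem~\ref{main}:} Let $S$ be a seed of type $(s,k)$, and let $n$ be any integer such that $rc$ divides $q=2^{n-k}$. In $F\rtimes D$, the element $\s=\r_1\r_2$ induces the shift. So $z^{-1}\s^{q/c}$ centralizes $F$ and $\s$, and is inverted by $\r_2$. It generates a normal subgroup of order $c$ that meets both $F$ and $D$ trivially. Hence $\Gamma(S,n)$ has order $2^n$ and contains $F$ and $D$, with $F\cap D=\lg z\rg$. We have $\lg\r_0,\r_1\rg=\lg x_{-1},x_0\rg\lg\r_1\rg$. So, by (S3), $\Gamma(S,n)$ is a string C-group of type $\{2^s,2^{n-k}\}$.

The seed can be recovered from this group: $F$ is the normal closure of $\r_0$, $x_i=\r_0^{\s^i}$, $c=|F\cap D|$ and $z=\s^{q/c}$. By Lemma~\ref{pairs}, the numbers $r$ and $c$ of the seed are those of the associated pair.

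Conversely, let $G$ be a string C-group of order $2^n$ and type $\{2^s,2^{n-k}\}$ whose pair satisfies $rc\mid q$. Define $F$, $x_i$ and $z$ by the same formulas. Then $z$ generates $F\cap D$, and it centralizes $F$ because $r$ divides $q/c$. Conjugation by $\s$ and $\r_2$ gives (S1) and (S2), and the intersection property gives (S3). Since $G=FD$, we have a seed $S$ of type $(s,k)$. The natural epimorphism $F\rtimes D\to G$ has kernel $\lg z^{-1}\s^{q/c}\rg$. We have shown that
\begin{equation}\label{e4}
G\mbox{ is of the form }\Gamma(S,n)\quad\mbox{if and only if}\quad rc\mid q .
\end{equation}

(1) Apply Lemmas~\ref{plus} and~\ref{minus} to the pair of $\Gamma(S,n')$, with $n'$ so large that this group is defined and $q>4w$. They give $rc\le4w=2^k$. The other assertions were proved above.

(2) The condition $n\ge2k$ says that $q\ge4w$. By~(\ref{e4}) and Lemmas~\ref{plus} and~\ref{minus}, a group not of the form $\Gamma(S,n)$ has $u\equiv3\pmod4$, $q=4w$ and $j=1$. If $w=2$, then $r=4$, and $c\le2$ by Lemma~\ref{base}(1), so $rc\mid q$. Hence $w\ge4$. Now $m=2w$ and $u\in\{-1,w-1\}$. Also $y$ has order $w$ modulo $K$, and so has order $w$. Thus $k\ge4$, $(n,s)=(2k,k-1)$, and $M$ is a quotient of
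$$M_u=\lg a,b\mid a^{4w},\ b^2a^{-2u},\ (a^{-1}b)^w\rg .$$
In $M_u$ the element $a^2$ is central with dihedral quotient, so $|M_u|\le4w^2=|M|$ and $M=M_u$.

Both values of $u$ occur. Indeed, extend $\lg g\rg\times\lg y\rg\cong\mz_{2w}\times\mz_w$ by an element $a$ with $a^2=g$ and $y^a=g^{u-1}y^{-1}$, and put $b=ay$. This gives $M_u$, whose relations are preserved by $\r_0$ and $\r_2$. It is a polytopal pair, and its string C-group is $H_u$. Here $r=2w>4$, while $a^4\in Y$ gives $q/c\le4$. By~(\ref{e4}), $H_u$ does not come from a seed.

(3) Let $w=2^{k-2}\ge8$, and consider the maps of $\mz^2$ given by
$$a:(v_1,v_2)\mapsto(v_1+1,-v_2),\qquad b:(v_1,v_2)\mapsto(-v_1,v_2+1).$$
They are interchanged by $(v_1,v_2)\mapsto(v_2,v_1)$ and inverted by $v\mapsto-v$. The element $y$ is the half-turn $v\mapsto(1,1)-v$, and $\lg a^2,b^2\rg$ is the translation group $2\mz^2$, of index $4$ in $\lg a,b\rg$. Factor out the translations generated by $(w,w)$ and $(w,-w)$. This gives a polytopal pair of order $2w^2$ with $o(y)=2$, $q=2w$ and $r=w$. Since $b$ inverts $a^2$, we have $a^4\in Y$, so $q/c\le4<r$. Lemma~\ref{pairs} and~(\ref{e4}) complete the proof.\qed

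\section{Proof of Theorem~\ref{count}}

Call a seed {\em plain} if $z=1$. Let $V_l$ be the additive group of ${\mathbb F}_2[X]/(1+X)^l$, with $x_i=X^i$. For $l\ge2$ it is a plain seed of type $(2,l+1)$, and $V_2$ is the only plain seed of type $(2,3)$.

If $S$ is a seed, then $F/\lg z\rg$ is a plain seed of the same type. Conversely, a plain seed $F$ of type $(2,k+1)$, with $k\ge3$, has a central involution $z$ fixed by the shift and the reflection. This $z$ makes $F$ a seed of type $(2,k)$, since a failure of (S3) would force $|F/\lg z\rg|\le2$. So seeds can be found by successive central extensions.

Put $\alpha_i=x_ix_{i+4}$ and $\beta_i=(x_ix_{i+2})^2$. Let $U$ be the group generated by involutions $x_i$, subject to the following relations: $x_i$ and $x_j$ commute when $i-j$ is odd, and $\alpha_i$, $\beta_i$ are central and depend only on the parity of $i$. Then
$$U=\lg x_0,x_2,\alpha_0\rg\times\lg x_1,x_3,\alpha_1\rg\cong(D_8\times\mz_2)^2,\qquad Z=\lg\alpha_0,\alpha_1,\beta_0,\beta_1\rg\cong\mz_2^4,$$
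where $D_8$ is dihedral of order $8$, and $U/Z=V_4$. On $Z$, the shift interchanges the subscripts $0$ and $1$, and the reflection acts trivially. The shift-invariant subgroups of index $2$ in $Z$ are the three groups $Z_\gamma=\lg\gamma_0,\gamma_1,\delta_0\delta_1\rg$, with $(\gamma,\delta)$ as in the introduction. Note that $U/Z_\beta=V_5$.

\begin{lem}\label{cover}
Let $S$ be a seed of type $(2,k)$ such that $F/\lg z\rg$ is $V_l$ with $l\le5$, or $U/Z_\gamma$. Then $F$ is a quotient of $U$. If $F/\lg z\rg=V_l$ with $l\le3$, then $F$ is abelian.
\end{lem}

\demo Suppose that $F/\lg z\rg=V_l$. The commutators $e_j=[x_i,x_{i+j}]$ lie in $\lg z\rg$, have order at most $2$, and do not depend on $i$. We have $e_0=e_1=1$ and $e_{-j}=e_j$. As $x_0x_1x_4x_5\in\lg z\rg$, the product $e_je_{j+4}$ is independent of $j$, and it is trivial for $j=-2$. So $e_j=1$ for odd $j$, each $\alpha_i$ is central of order at most $2$, and $\beta_i=e_2$. Since $\alpha_i\alpha_{i+1}\in\lg z\rg$ is fixed by the shift, $\alpha_{i+2}=\alpha_i$. Thus the relations of $U$ hold. If $l\le3$, then $x_0x_1x_2x_3\in\lg z\rg$, which gives $e_2=1$.

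In the remaining cases $\gamma=\alpha$ or $\alpha\beta$. Then $x_{i+4}=x_it$ for all $i$, or $x_{i+4}=x_{i+2}x_ix_{i+2}t$ for all $i$, where $t\in\lg z\rg$ and $t^2=1$. So, for odd $i-j$, the element $x_i$ lies in $\lg x_{j-1},x_{j+1},z\rg$ and commutes with $x_j$. Since $\beta_0\equiv\beta_1$ modulo $\lg z\rg$, the element $\beta_0$ is central. It is inverted by $x_0$, so $\beta_0^2=1$. Finally $\beta_{i+2}=\beta_i$, and $\alpha_i=t$ or $\beta_it$, respectively.\qed

\noindent{\bf Proof of Theorem~\ref{count}(1):} If $F/\lg z\rg=V_l$ with $l\le3$, then $F$ is a cyclic ${\mathbb F}_2[X]$-module by Lemma~\ref{cover}. So $F=V_l$ or $V_{l+1}$, and $z$ is determined. Thus $N(2,3)=N(2,4)=2$, and $V_4$ is the only plain seed of type $(2,5)$.

By Lemma~\ref{cover}, the seeds of type $(2,5)$ now correspond to the shift-invariant homomorphisms $\chi:Z\to\mz_2$, with $F=U/\ker\chi$ and $\lg z\rg=Z/\ker\chi$. There are four of these, and the plain seeds of type $(2,6)$ are the three groups $U/Z_\gamma$. In the same way, the seeds of type $(2,6)$ correspond to the shift-invariant homomorphisms $\chi:Z_\gamma\to\mz_2$. These are determined by the arbitrary values $\epsilon=\chi(\gamma_0)$ and $\eta=\chi(\delta_0\delta_1)$, so $N(2,6)=12$.

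With $x_i=\r_0^{\s^i}$, the relators $[\alpha,\r_0]$, $[\alpha^\s,\r_0]$ and $[\alpha,\s^2]$ say that the $\alpha_i$ commute with all $x_j$ and have period $2$. Together with $(\r_0\r_1)^4$ and $\beta^2$, they are equivalent to the relations of $U$. So the relators of $G(\gamma,\epsilon,\eta)$ other than the last two define $U\rtimes D$, and the last two give the quotient $\Gamma(S,n)$. The result follows from Theorem~\ref{main}.\qed

\noindent{\bf Proof of Theorem~\ref{count}(2):} Both estimates use standard counting arguments from subgroup growth; see~\cite{LS}.

By Theorem~\ref{main}(1) with $n=2k$, $N(s,k)$ is at most the number of normal subgroups of index $2^{2k}$ in the free group of rank $3$. Let $R$ be a normal subgroup that is normally generated by $t$ elements. At most $2^t$ normal subgroups of the free group have index $2$ in $R$, and each is normally generated by $t+3$ elements. Indeed, choose a generator $v$ of $R$ outside the subgroup. Replace it by $v^2$ and its commutators with the three free generators, and multiply the other generators by $v$ where necessary. Descending a chief series gives $\log_2N(s,k)\le3(1+2+\cdots+2k)=3k(2k+1)$.

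For the lower bound, let $l$ be the power of $2$ with $5l\le k-s+1<10l$, and put $l'=k-s+1-l\ge4l$. Let $T$ be generated by involutions $x_i$, $i\in\mz_{4l}$, subject to the relations that $e_j=[x_i,x_{i+j}]$ is central and independent of $i$, and $e_1=1$. Then $T/T'=V_{4l}$, and $T'$ is elementary abelian with basis $e_2,\dots,e_{2l}$. The shift and the reflection fix $T'$ elementwise. There are at least $2^{l(l-1)}$ subgroups $L$ of index $2^l$ in $T'$.

Let $\Delta$ be the dihedral group of order $2^s$, in which the $x_i$ alternate between two generating involutions. Let $F_L$ be the subgroup of $T/L\times V_{l'}\times\Delta$ generated by the elements $(x_i,x_i,x_i)$, which we again call $x_i$. Then $(x_0x_1)^2$ generates $1\times1\times\Delta'$, so $F_L'=T'/L\times1\times\Delta'$. Since $T/T'$ and $\Delta/\Delta'$ are quotients of $V_{l'}$, we have $F_L/F_L'=V_{l'}$. Thus $|F_L|=2^{l+s-2+l'}=2^{k-1}$, and $F_L$ is a plain seed of type $(s,k)$.

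This seed determines $L$: a product of the $e_j$ lies in $L$ exactly when the corresponding product of commutators in $F_L$ lies in $\lg(x_0x_1)^2\rg$. Hence
$\log_2N(s,k)\ge l(l-1)\ge\frac1{100}(k-s)(k-s-10)$.\qed

\end{document}
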